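\documentclass[reqno,12pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathcal{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\thh}{\mathrm{Th}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric products and surface bundles]{Symmetric products and
  characteristic classes of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Using Toda brackets and Adem relations, Galatius showed that the
  Miller-Morita-Mumford class $\kappa_{m-1}$ of a surface bundle is
  divisible by $p^2$ when $p(p-1)$ divides $m$.  We deduce this, with
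  no cohomology operations, from the fact that the addition map
  $\mathrm{Sym}^{n-1}F\times F\to\mathrm{Sym}^nF$ of a surface $F$ has
  degree $n$.  The same argument proves his conjecture that
  $\kappa_{m-1}$ is divisible by $p^{v+1}$ when $p^v(p-1)$ divides
  $m$.  We also give a short cochain proof of his relation
  $p\lambda_i=\kappa_{i(p-1)-1}$ for the secondary classes $\lambda_i$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\pi:E\to B$ be a surface bundle, that is, a bundle of closed
oriented smooth surfaces, and let $e\in H^2(E;\Z)$ be the Euler class
of the vertical tangent bundle $T_\pi E$.  Integration along the fibre
gives the classes
\begin{equation*}
  \kappa_{m-1}=\pi_!(e^m)\in H^{2m-2}(B;\Z),\qquad m\geq1.
\end{equation*}
We shall divide these classes by prime powers in integral cohomology,
torsion included.

Suppose first that the bundle is smooth and $B$ is an oriented
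manifold.  A fibrewise metric makes each fibre $E_b$ a Riemann
surface.  Let $\pi_n:S_n\to B$ be the fibrewise $n$th symmetric
product.  It is a manifold, and its points are the effective divisors
$D$ of degree $n$ on the fibres of $\pi$.  It carries a complex vector
bundle $V_n$ of rank $n$, whose fibre at $D$ is dual to
$H^0(E_b;\OO/\OO(-D))$.  Details are recalled in
section~\ref{sec:sym}.  Write $s_k$ for the $k$th power sum of the
Chern roots, an integral polynomial in the Chern classes.

\begin{defn}
  For $n,m\geq1$ put
  \begin{equation*}
    \sigma_{n,m}=(\pi_n)_!\,s_{n+m-1}(V_n)\in H^{2m-2}(B;\Z),
  \end{equation*}
  and let $h_{n,m}\in\Z$ be the coefficient of $t^m$ in
  $\prod_{j=1}^{n-1}(1-jt)^{-1}$.
\end{defn}

\begin{thm}\label{thm:formula}
  In $H^{2m-2}(B;\Z)$ we have
  \begin{equation*}
    n\,\sigma_{n,m}=h_{n,m}\,\kappa_{m-1}.
  \end{equation*}
\end{thm}

For example $3\sigma_{3,2}=7\kappa_1$ and $4\sigma_{4,2}=25\kappa_1$,
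which recovers the divisibility of $\kappa_1$ by $12$.  In general the
choice $n=p^{v+1}$ gives the following, over an arbitrary base.

\begin{thm}\label{thm:div}
  Let $p$ be a prime, $v\geq0$ and $i\geq1$.  For every surface bundle
  $E\to B$,
  \begin{equation*}
    \kappa_{p^vi(p-1)-1}=0\in H^*(B;\Z/p^{v+1}).
  \end{equation*}
\end{thm}

The case $v=1$ is \cite[Theorem 1.5]{G}, and the general case is
\cite[Conjecture 1.6]{G}.  (We use the numbering of the 2004 preprint.)

In \cite{G} the division by $p$ is performed by a Toda bracket.  Let
$B$ be finite dimensional and $N$ large.  Let $U$ be the canonical
bundle on the Grassmannian of oriented $2$-planes in $\R^{N+2}$, and
let $\lambda$ be the Thom class of its complement $U^\perp$.  The
Pontryagin-Thom construction for $\pi$ is a map
$\alpha:B_+\wedge S^{N+2}\to\thh(U^\perp)$, and Galatius sets
\begin{equation*}
  \lambda_i(E)=(-1)^i\{\beta\St^i,\lambda,\alpha\}\subseteq
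  H^{2i(p-1)-2}(B;\Z),\qquad i\geq1.
\end{equation*}
Here $\beta$ is the integral Bockstein and $\St^i$ is the Steenrod
power, read as $\Sq^{2i}$ if $p=2$.  We do not need these classes for
Theorem~\ref{thm:div}.  In section~\ref{sec:lambda}, which is
independent of sections~\ref{sec:sym} and~\ref{sec:div}, we give a
direct proof of their main property \cite[Lemma 1.1 and Theorem
1.3]{G}.

\begin{thm}\label{thm:lambda}
  The bracket is defined, and there is an integral class $y$ with
  \begin{equation*}
    py=\kappa_{i(p-1)-1},\qquad
    \lambda_i(E)=y+\Z\kappa_{i(p-1)-1}.
  \end{equation*}
  Thus $\kappa_{i(p-1)-1}\in p\lambda_i(E)$, the set $\lambda_i(E)$
  reduces to a single class mod $p$, and
  $p\lambda_i(E)=\kappa_{i(p-1)-1}$ in $H^*(B;\Z/p^2)$.
\end{thm}

Galatius, Madsen and Tillmann \cite{GMT} proved Theorem~\ref{thm:div}
for $v=0$, and for all $v$ modulo torsion.  The proof for $v=1$ in
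\cite{G} uses a second family of Toda brackets, built from an Adem
relation, together with the instability of $H^*(B;\F_p)$.  Madsen's
integral Riemann-Roch theorem \cite{Madsen} gives the divisibility at
odd primes for modified classes, which agree with $\pm\kappa_{m-1}$ up
to torsion.  We know of no earlier proof of Theorem~\ref{thm:div} for
$v\geq2$.  Combined with \cite[Theorem 1.1]{GMT}, it shows that the
maximal divisor of a stable $\kappa$-class is the same in integral
cohomology as modulo torsion, as expected in \cite[Remark 1.3]{GMT}.

The geometric constructions we use are not new.  For $n=2$,
Theorem~\ref{thm:formula} is a fibrewise version of Rost's observation
that the top Segre number of a smooth proper variety is twice a Chern
number on its Hilbert scheme of two points \cite[(1)]{Rost}.
Comparing tautological bundles by adding one point at a time is
standard.  It is used for Hilbert schemes in \cite{EGL}, and for
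rational relations among $\kappa$-classes in \cite[\S3.5]{P}.  What
matters here is to work on $S_{n-1}\times_BE$.  On the $n$-fold fibre
product of $E$ one would only obtain $(n-1)!$ times
Theorem~\ref{thm:formula}, and lose control of the torsion.

\section{Symmetric products}\label{sec:sym}

Cohomology is integral unless otherwise indicated.  A proper map
$f:M\to M'$ of oriented manifolds has a Gysin homomorphism
$f_!:H^*(M)\to H^*(M')$, defined by Poincar\'e duality.  It is
functorial and satisfies $f_!(f^*u\cdot w)=u\cdot f_!w$; there are no
signs, since all our relative dimensions are even.  In particular
$f_!f^*$ is multiplication by $f_!(1)$.  This class is
\begin{enumerate}[(a)]
\item zero, if $\dim M>\dim M'$;
\item the degree of $f$, if $\dim M=\dim M'$;
\item $c_1(L)$, if $f$ is the inclusion of the transverse zero set of
  a section of a complex line bundle $L$, with the induced orientation.
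\end{enumerate}

Let $\pi:E\to B$ be a smooth surface bundle over an oriented manifold,
with a fibrewise metric.  We use the classical existence of isothermal
coordinates with parameters (a special case of \cite{Nirenberg}): near
each point of $E$ there is a smooth function $z$ which restricts to a
holomorphic coordinate on each fibre.

Let $S_r$ be the quotient of the $r$-fold fibre product of $E$ by the
symmetric group, with $S_0=B$.  It is proper over $B$.  Given a
divisor $\sum r_jx_j\in S_r$ with the $x_j$ distinct, choose
coordinates $z_j$ as above on disjoint neighbourhoods of the $x_j$.  A
nearby divisor $D$ is given by a point $b\in B$ and monic polynomials
$f_j(z_j)$ of degrees $r_j$.  We take $b$ and the coefficients of the
$f_j$ as coordinates on $S_r$.  Then
\begin{equation*}
  H^0(E_b;\OO/\OO(-D))=\bigoplus_j\C[z_j]/(f_j),
\end{equation*}
and the monomials $z_j^k$, $0\leq k<r_j$, trivialise the dual of $V_r$.

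Put $X_r=S_r\times_BE$, with projections $\pr:X_r\to S_r$ and
$q_r:X_r\to E$.  Let $L_r\to X_r$ be the line bundle whose fibre at
$(D,x)$ is the fibre $\OO(D)|_x$ of $\OO(D)$ at $x$.  It is
trivialised by $1/f_j$ for $x$ near $x_j$, and by $1$ for $x$ outside
$D$.  In particular $L_0$ is trivial.

All changes of coordinates and of trivialisations are smooth, and
holomorphic for fixed $b$.  Indeed, if $g$ is holomorphic and $f$ is
monic, then the sum of the values of $g$ at the roots of $f$ in a
disc, and the quotient and remainder of $g$ on division by $f$, are
given by Cauchy integrals.  So $S_r$ and $X_r$ are smooth manifolds.
We orient them using the orientation of $B$ and the complex structure
of the fibres.

There are two ways of adding a point to a divisor:
\begin{align*}
  a&:X_{r-1}\to S_r, & a(D,x)&=D+x,\\
  \iota&:X_{r-1}\to X_r, & \iota(D,x)&=(D+x,x).
\end{align*}
Write $\xi_r=c_1(L_r)$, and write $e$ also for $q_r^*e$.

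\begin{lem}\label{lem:add}
  For $r\geq1$ we have
  \begin{enumerate}[(i)]
  \item $a_!(1)=r$ and $a^*V_r\cong\pr^*V_{r-1}\oplus L_{r-1}$;
  \item $\iota_!(1)=\xi_r$ and $\iota^*\xi_r=\xi_{r-1}+e$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \emph{(i)} Over the dense open set of divisors with $r$ distinct
  points, $a$ is an orientation preserving covering with $r$ sheets.
  So it has degree $r$.  The sequences
  \begin{equation*}
    0\to\OO(-D)/\OO(-D-x)\to\OO/\OO(-D-x)\to\OO/\OO(-D)\to0
  \end{equation*}
  give an exact sequence $0\to L_{r-1}^\vee\to a^*V_r^\vee\to
  \pr^*V_{r-1}^\vee\to0$ of vector bundles.  Dualise it and choose a
  smooth splitting.

  \emph{(ii)} The constant function $1$ is a section of each $\OO(D)$,
  and so defines a section of $L_r$.  It vanishes exactly where
  $x\in D$.  In coordinates it is the function $(f,t)\mapsto f(t)$,
  where $f=f_j$ and $t=z_j(x)$.  This is transverse to zero, as its
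  derivative with respect to the constant term of $f$ is $1$.  The map
  $\iota$ is given by $(g,t)\mapsto((z_j-t)g,t)$, and is a
  diffeomorphism onto the zero set.  Everything is holomorphic for
  fixed $b$, so the orientations agree and $\iota_!(1)=\xi_r$.  Finally
  \begin{equation*}
    \OO(D+x)|_x=\OO(D)|_x\otimes\OO(x)|_x=\OO(D)|_x\otimes T_xE_b,
  \end{equation*}
  so $\iota^*L_r\cong L_{r-1}\otimes q_{r-1}^*T_\pi E$.
\end{proof}

\section{Divisibility of the $\kappa$-classes}\label{sec:div}

We keep the notation of section~\ref{sec:sym}.  The inverses below are
finite geometric series, since our spaces are finite dimensional.

\begin{lem}\label{lem:push}
  For $r\geq0$ and $c\in\Z$ we have in $H^*(E)$
  \begin{equation*}
    (q_r)_!\big((1-ce-\xi_r)^{-1}\big)=\prod_{j=c}^{c+r}(1-je)^{-1}.
  \end{equation*}
\end{lem}
\begin{proof}
  This holds for $r=0$, because $q_0$ is the identity and $\xi_0=0$.
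  For $r\geq1$ put $w=(1-ce-\xi_r)^{-1}$.  By Lemma~\ref{lem:add}(ii),
  \begin{equation*}
    (1-ce)w=1+\xi_rw=1+\iota_!\iota^*w
    =1+\iota_!\big((1-(c+1)e-\xi_{r-1})^{-1}\big).
  \end{equation*}
  Since $(q_r)_!(1)=0$ and $q_r\circ\iota=q_{r-1}$, we get
  \begin{equation*}
    (1-ce)\,(q_r)_!w=(q_{r-1})_!\big((1-(c+1)e-\xi_{r-1})^{-1}\big),
  \end{equation*}
  and the lemma follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
  Let $k=n+m-1$.  The class $s_k$ is additive, so
  Lemma~\ref{lem:add}(i) gives
  \begin{equation*}
    a^*s_k(V_n)=\pr^*s_k(V_{n-1})+\xi_{n-1}^k\in H^{2k}(X_{n-1}).
  \end{equation*}
  Push this forward along the projection
  \begin{equation*}
    \pi_n\circ a=\pi_{n-1}\circ\pr=\pi\circ q_{n-1}:X_{n-1}\to B,
  \end{equation*}
  using one factorisation for each of the three terms.  The first
  term gives $n\sigma_{n,m}$, since $a_!(1)=n$.  The second gives
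  zero, since $\pr_!(1)=0$.  The degree $2m$ part of
  Lemma~\ref{lem:push}, with $c=0$ and $r=n-1$, reads
  $(q_{n-1})_!(\xi_{n-1}^k)=h_{n,m}e^m$.  So the third term gives
  $h_{n,m}\kappa_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
  Let $n=p^{v+1}$ and $m=p^vi(p-1)$.  As $\Z/n$ is injective over
  itself, a class in $H^*(B;\Z/n)$ is zero if it vanishes on
  $H_*(B;\Z/n)$.  Every homology class comes from a finite complex,
  and a finite complex is homotopy equivalent to an open subset of a
  Euclidean space.  We may therefore assume that $B$ is an oriented
  manifold.  We may also assume that $\pi$ is smooth, since every
  bundle over a manifold with structure group the diffeomorphism group
  of a closed manifold is isomorphic to a smooth one (see \cite{MW}).

  Each nonzero residue mod $p$ occurs $p^v$ times among
  $1,\dots,n-1$.  Hence in $\F_p[[t]]$
  \begin{equation*}
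    \prod_{j=1}^{n-1}(1-jt)^{-1}=(1-t^{p-1})^{-p^v}
    =\big(1-t^{p^v(p-1)}\big)^{-1}.
  \end{equation*}
  So $h_{n,m}\equiv1\pmod p$, and $h_{n,m}$ is a unit in $\Z/n$.  By
  Theorem~\ref{thm:formula}, $\kappa_{m-1}$ vanishes mod $n$.
\end{proof}

For $v=0$ the proof shows that
$p\,\sigma_{p,i(p-1)}\in(1+p\Z)\kappa_{i(p-1)-1}$.  So this explicit
class satisfies the same relation mod $p^2$ as $\lambda_i(E)$.  We do
not claim that the two classes coincide.

\section{The classes $\lambda_i$}\label{sec:lambda}

It remains to prove Theorem~\ref{thm:lambda}.  As in \cite{G}, the
input is the action of $\St^i$ on the Thom class, which goes back to
the proof of \cite[Theorem 3.2]{GMT}, credited there to Rognes.  We
regard the bracket as a functional operation in the sense of Steenrod
\cite{Steenrod}, and replace the calculus of Toda brackets by the
following lemma.  Let $\partial$ denote the connecting homomorphism of
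a pair $(Y,A)$.

\begin{lem}\label{lem:cochain}
  Suppose that $u\in H^d(Y;\Z)$ and $c\in H^d(Y,A;\F_p)$ have the same
  image in $H^d(Y;\F_p)$.  Then there is $y\in H^d(A;\Z)$ with
  $py=u|_A$ and $\partial y=-\beta c$.
\end{lem}
\begin{proof}
  Represent $u$ by an integral cocycle $\tilde u$, and $c$ by the
  reduction of an integral cochain $\tilde c$ vanishing on $A$.  After
  changing $\tilde u$ by a coboundary, we have $\tilde u=\tilde c+pg$
  for an integral cochain $g$ on $Y$.  Then $pg|_A=\tilde u|_A$ and
  $\delta g=-\frac1p\delta\tilde c$.  So $g|_A$ is a cocycle, and we
  take $y$ to be its class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
  Let $m=i(p-1)$ and $d=N+2m$, with $N>2m+1$.  Using a mapping
  cylinder, regard $\alpha$ as an inclusion of $A=B_+\wedge S^{N+2}$
  in $Y\simeq\thh(U^\perp)$.  By the Thom isomorphism $H^{d+1}(Y)=0$,
  and $H^d(Y)$ is generated by $u=e(U)^m\lambda$, which restricts to
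  $\kappa_{m-1}\in H^{2m-2}(B)=H^d(A)$.  Hence
  $\partial:H^d(A)\to H^{d+1}(Y,A)$ has kernel $\Z\kappa_{m-1}$.
  Since $A$ has no reduced cohomology below degree $N+2$, the class
  $\lambda$ comes from a unique $\bar\lambda\in H^N(Y,A)$.

  Both $\lambda|_A$ and $\beta\St^i\lambda$ lie in zero groups, so the
  bracket is defined.  A nullhomotopy of $\lambda|_A$ gives a map on
  $Y\cup CA$ representing $\bar\lambda$.  The nullhomotopies of
  $\beta\St^i\lambda$ are then the extensions of
  $\beta\St^i\bar\lambda$ over $CY\cup CA\simeq SA$, and by definition
  the bracket consists of the classes of these extensions.  In other
  words,
  \begin{equation}\label{eq:bracket}
    \{\beta\St^i,\lambda,\alpha\}
    =\partial^{-1}(-\beta\St^i\bar\lambda).
  \end{equation}
  (The sign fixes the identification of $H^{d+1}(SA)$ with $H^d(A)$.
  It agrees with the convention of \cite{G}, in which
  $\{\beta,\rho,p\}$ contains the identity, $\rho$ being reduction mod
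  $p$.  To see this, apply Lemma~\ref{lem:cochain} to the map
  $p:K(\Z,d)\to K(\Z,d)$ and the fundamental class.)

  The Thom class of $U$ is an integral class of degree two, so the
  total Steenrod power (the total square, if $p=2$) multiplies it by
  $1+e(U)^{p-1}$.  As $U\oplus U^\perp$ is trivial, the Cartan formula
  shows that $\lambda$ is multiplied by $(1+e(U)^{p-1})^{-1}$.  Thus
  $(-1)^i\St^i\lambda$ is the reduction of $u$.  Now
  Lemma~\ref{lem:cochain}, with $c=(-1)^i\St^i\bar\lambda$, gives a
  class $y$ with $py=\kappa_{m-1}$ and
  $\partial y=-(-1)^i\beta\St^i\bar\lambda$.  By~\eqref{eq:bracket},
  \begin{equation*}
    \lambda_i(E)=y+\Z\kappa_{m-1}=(1+p\Z)y.
  \end{equation*}
  All elements of this set are congruent to $y$ mod $p$, which gives
  the remaining assertions.
\end{proof}

\begin{thebibliography}{GMT}

\bibitem[EGL]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On
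    the cobordism class of the Hilbert scheme of a surface},
  J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem[G]{G} S.~Galatius, \emph{Secondary characteristic classes of
    surface bundles}, arXiv:math/0402226 (2004); revised version in
  Algebr. Geom. Topol. \textbf{9} (2009), 293--303.

\bibitem[GMT]{GMT} S.~Galatius, I.~Madsen and U.~Tillmann,
  \emph{Divisibility of the stable Miller-Morita-Mumford classes},
  J. Amer. Math. Soc. \textbf{19} (2006), 759--779.

\bibitem[M]{Madsen} I.~Madsen, \emph{An integral Riemann-Roch theorem
    for surface bundles}, Adv. Math. \textbf{225} (2010), 3229--3257.

\bibitem[MW]{MW} C.~M\"uller and C.~Wockel, \emph{Equivalences of
    smooth and continuous principal bundles with infinite-dimensional
    structure group}, Adv. Geom. \textbf{9} (2009), 605--626.

\bibitem[N]{Nirenberg} L.~Nirenberg, \emph{A complex Frobenius
    theorem}, Seminars on Analytic Functions I, Princeton, 1957,
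  172--189.

\bibitem[P]{P} R.~Pandharipande, \emph{The kappa ring of the moduli of
    curves of compact type: I}, arXiv:0906.2657.

\bibitem[R]{Rost} M.~Rost, \emph{On Frobenius, K-theory, and
    characteristic numbers}, preprint, Bielefeld, 2006, revised 2008.

\bibitem[S]{Steenrod} N.~E.~Steenrod, \emph{Cohomology invariants of
    mappings}, Ann. of Math. (2) \textbf{50} (1949), 954--988.

\end{thebibliography}

\end{document}
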